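\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Aut{\mathrm{Aut}}
\newcommand\Out{\mathrm{Out}}
\newcommand\IA{\mathrm{IA}}
\newcommand\GL{\mathrm{GL}}
\newcommand\End{\mathrm{End}}
\newcommand\cA{\mathcal A}
\newcommand\ZZ{\mathbb Z}
\newcommand\RR{\mathbb R}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\La{\Lambda}

\title{The Andreadakis subgroups are not linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for $n\geq 3$, no term of the Andreadakis filtration of
$\Aut(F_n)$ is linear over any field. This answers a question of Bardakov
and Mikhailov. For $n\geq 4$ we prove that none of these terms, nor
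$\Aut(F_n)$, nor $\Out(F_n)$, has a finite subnormal series with linear
quotients.
\footnote{Keywords: Free group - Automorphism group - Andreadakis
filtration - Linear group.}
\footnote{{\em Mathematics Subject Classification:} Primary: 20F28.
Secondary: 20E05, 20G15, 20H20.}
\end{abstract}

\section{Definitions and statements}

\subsection{Introduction}

Formanek and Procesi \cite{FP} proved that the automorphism group of the
free group $F_n$ is not linear if $n\geq 3$, whereas $\Aut(F_2)$ is linear
(\cite{DFG}, \cite{Kr}). Their proof exhibits a non-linear HNN extension of
$F_2\times F_2$, now called the poison group. The same obstruction was used
by Roman'kov \cite{Ro} for unitriangular automorphisms, and by Bardakov and
Mikhailov \cite{BM} for the group $\IA_n$ with $n\geq 3$, after Pettet had
treated $n\geq 5$ (see \cite{BM}). The group $\IA_n$ is the first term of
the Andreadakis filtration, and Bardakov and Mikhailov ask at the end of
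their paper which of the following terms are non-linear. We show here that
all of them are.

The stable letter of the poison group used in these embeddings does not
belong to the second term of the filtration. We keep the commuting pairs of
free subgroups found by Formanek and Procesi, but we do without the stable
letter. It is replaced by a finiteness theorem: a linear representation of a
free group can be broken into commuting factors only a bounded number of
times. This obstruction passes to kernels of linear representations, so it
also excludes iterated extensions of linear groups.

\subsection{The Andreadakis filtration and poly-linear groups}

Let $F_n=\gamma_1F_n\supset\gamma_2F_n\supset\cdots$ be the lower central
series of $F_n$. For $k\geq 1$, the {\em $k$-th Andreadakis subgroup} is
$$
 \cA_n(k)=\ker\big(\Aut(F_n)\longrightarrow \Aut(F_n/\gamma_{k+1}F_n)\big).
$$
One writes $\IA_n=\cA_n(1)$. The quotient $\Aut(F_n)/\IA_n$ is $\GL_n(\ZZ)$,
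the quotients $\IA_n/\cA_n(k)$ are nilpotent, and the intersection of all
the $\cA_n(k)$ is trivial \cite{An}. Automorphisms act on the left, and
$\iota_g$ denotes the inner automorphism $f\mapsto gfg^{-1}$. Observe that
$\iota_g\in\IA_n$ for all $g\in F_n$.

A {\em linear representation} is a homomorphism to $\GL_d(K)$, where $d$ is
finite and $K$ is a field of any characteristic. A group is {\em linear} if
it has an injective linear representation. A group $G$ is {\em poly-linear}
if there is a finite series
$$
 G=G_0\supset G_1\supset\cdots\supset G_r=\{1\}
$$
such that each $G_{i+1}$ is normal in $G_i$ and each $G_i/G_{i+1}$ is
linear. The field may depend on $i$, and no group in the series is assumed
to be finitely generated. {\em Poly-free} groups are defined in the same
way, with free quotients of any rank.

\subsection{Germs and their decompositions}

Fix a non-abelian free group $L$. We say that a subgroup of $L$ is
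{\em thick} if it contains a non-trivial normal subgroup of $L$. The
intersection of two thick subgroups is thick (see Lemma~\ref{thick}).

A {\em germ} in a group $G$ is a homomorphism from a thick subgroup of $L$
to $G$, two such homomorphisms being identified if they agree on some thick
subgroup. Thus a germ is {\em trivial} when its kernel is thick. A germ
$\al$ {\em lies in} a subgroup $H$ of $G$ if $\al^{-1}(H)$ is thick; it is
then a germ in $H$.

A {\em factorization} of a germ $\al$ is a pair of germs $(\al',\al'')$ such
that, for all $g,h$ in some thick subgroup,
\begin{equation}\label{fact}
 \al(g)=\al'(g)\,\al''(g),\qquad \al'(g)\,\al''(h)=\al''(h)\,\al'(g).
\end{equation}
A {\em decomposition} of $\al$ is a finite list of germs obtained from the
list $(\al)$ by repeating the following operation: replace one term by the
two members of one of its factorizations. We stress that two terms of a
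decomposition need not commute with each other.

\subsection{Statements}

Our first result answers the question of \cite{BM}.

\begin{theorem}\label{main}
Let $n\geq 3$ and $k\geq 1$. Then $\cA_n(k)$ is not linear.
\end{theorem}

It is a particular case of the following statement.

\begin{theorem}\label{normal}
Let $n\geq 3$, and let $N$ be a subgroup of $\Aut(F_n)$ normalized by
$\IA_n$. Assume that some non-inner element of $N$ preserves a free factor
of rank $n-1$. Then the kernel of every linear representation of $N$
contains a non-trivial inner automorphism.
\end{theorem}

To deduce Theorem~\ref{main}, write $F_n=L*\langle y\rangle$ and choose
$g\neq 1$ in $\gamma_{k+1}L$. The automorphism which is the identity on $L$
and sends $y$ to $yg$ belongs to $\cA_n(k)$. It is not inner, because the
centralizer of $L$ is trivial. In the same way, Theorem~\ref{normal} applies
to the terms of the lower central series and of the derived series of
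$\IA_n$, and to the kernel of $\Aut(F_n)\to\Aut(F_n/V)$ for any non-trivial
verbal subgroup $V$. The word ``non-inner'' cannot be omitted, since the
group of inner automorphisms is linear.

From rank four on, we obtain much more. Recall that a group {\em satisfies a
law} if some non-trivial word vanishes identically on it. Finite groups and
solvable groups are examples.

\begin{theorem}\label{poly}
Let $n\geq 4$, and let $G$ be $\Aut(F_n)$ or $\Out(F_n)$. Let
$G=G_0\supset G_1\supset\cdots\supset G_r$ be a series in which each
$G_{i+1}$ is normal in $G_i$, and each $G_i/G_{i+1}$ is linear or satisfies
a law. Then $G_r\neq\{1\}$.
\end{theorem}

\begin{corollary}\label{corpoly}
Let $n\geq 4$ and $k\geq 1$. Neither $\cA_n(k)$ nor its image in $\Out(F_n)$
is poly-linear. In particular, $\IA_n$ is not virtually poly-free.
\end{corollary}

\begin{proof}
Otherwise the series $\Aut(F_n)\supset\IA_n\supset\cA_n(k)$, or its image in
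$\Out(F_n)$, could be continued down to $\{1\}$ with linear quotients,
contrary to Theorem~\ref{poly}. A countable virtually poly-free group is
poly-linear, since finite groups and countable free groups are linear.
\end{proof}

Theorems~\ref{normal} and~\ref{poly} both rest on the next result.

\begin{theorem}\label{finite}
Let $K$ be a field and let $\al$ be a germ in $\GL_d(K)$. There is a
constant $C(\al)$ such that every decomposition of $\al$ has at most
$C(\al)$ non-trivial terms.
\end{theorem}

\noindent{\bf Remarks.}
\begin{itemize}
\item[(i)] When $n$ is large with respect to $k$, the group $\cA_n(k)$ is
finitely generated \cite{CEP}. For small $n$, our proof does not decide
whether $\cA_n(k)$ has a finitely generated non-linear subgroup.

\item[(ii)] Theorem~\ref{poly} for $n=3$ would imply that $\Out(F_3)$ is not
linear (see \cite[Question 15]{BV}). We make no claim about this group, nor
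about the groups of basis-conjugating automorphisms.
\end{itemize}

\section{Decompositions of linear germs}

The proof of Theorem~\ref{finite} takes four steps, one in each subsection.
We first replace germs by rational representations of a connected perfect
algebraic group. We then show that the weights of all the representations
met in a decomposition belong to a lattice which depends only on $\al$.
Next, we show that the sum of the squared lengths of the weights is additive
under factorization. The bound follows by comparing this sum with the length
of a shortest vector of the lattice.

We may and do assume that $K$ is algebraically closed. We use the following
facts on linear algebraic groups, valid in every characteristic
\cite[1.4, 2.3, 4.8, 11.3, 11.5, 11.14]{Bo}.
\begin{itemize}
\item[(A1)] The image of a morphism of algebraic groups is closed.
\item[(A2)] The commutator subgroup of a connected group is closed.
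\item[(A3)] The maximal tori of a connected group are conjugate. A
surjective morphism of connected groups sends each maximal torus onto a
maximal torus.
\item[(A4)] A connected group whose maximal tori are trivial is unipotent,
hence nilpotent.
\end{itemize}

\subsection{The envelope of a germ}

\begin{lemma}\label{thick}
\begin{enumerate}
\item The intersection of two thick subgroups is thick.
\item Every germ in a group which satisfies a law is trivial. In particular,
the commutator subgroup and the finite index subgroups of a thick subgroup
are thick.
\item Both members of a factorization of the trivial germ are trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
A non-trivial normal subgroup of $L$ is a non-abelian free group, and its
centralizer in $L$ is trivial. So, if $A$ and $B$ are two such subgroups,
then $\{1\}\neq[A,B]\subset A\cap B$. This gives the first assertion.

Let $\al:\La\to Q$ be a germ, where $Q$ satisfies the law $w$, and let
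$A\subset\La$ be non-trivial and normal in $L$. The values of $w$ on $A$
generate a normal subgroup of $L$ contained in $\ker\al$. It is non-trivial,
because $A$ is a non-abelian free group. This gives the second assertion.

Finally, if $\al$ is trivial in (\ref{fact}), then $\al''(h)=\al'(h)^{-1}$
on a thick subgroup. The images of this subgroup under $\al'$ and $\al''$
are then abelian, and the second assertion applies.
\end{proof}

Let $\al$ be a germ in a linear algebraic group. Consider the Zariski
closures of the groups $\al(\La)$, where $\La$ runs over the thick subgroups
on which $\al$ is defined. The Zariski topology is Noetherian, so this
family has a minimal member. By Lemma~\ref{thick}(1), that member is
contained in all the others. We call it the {\em envelope} of $\al$, and we
denote it by $E(\al)$. Note that $\al$ is trivial if and only if
$E(\al)=\{1\}$.

\begin{proposition}\label{env}
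The group $E(\al)$ is connected, and it is perfect as an abstract group. If
$f$ is a morphism from the ambient algebraic group to another one, then
$f(E(\al))=E(f\circ\al)$.
\end{proposition}

\begin{proof}
Write $E=E(\al)$, and choose a thick subgroup $\La$ such that $\al(\La)$ is
dense in $E$. A finite index subgroup of $\La$ is sent into the identity
component of $E$, and $[\La,\La]$ is sent into $[E,E]$, which is closed by
(A2). Both subgroups of $\La$ are thick. By minimality, $E$ is connected and
$E=[E,E]$.

After shrinking $\La$, we may also assume that $f(\al(\La))$ is dense in
$E(f\circ\al)$. This set is dense in $f(E)$ too, and $f(E)$ is closed by
(A1).
\end{proof}

\subsection{The weights stay in a fixed lattice}\label{sublattice}

In this subsection and in the next one, $P$ is a connected perfect linear
algebraic group, $T$ is a maximal torus of $P$, and $X$ is the character
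group of $T$, written additively. It is a free abelian group of finite rank.
We also fix a subgroup $X_0$ of $X$. All representations of $P$ are rational
representations on $V=K^d$. We write $\rho=\rho'*\rho''$ when $\rho'(P)$
commutes with $\rho''(P)$ and $\rho(g)=\rho'(g)\rho''(g)$ for all $g\in P$.

For $\chi\in X$, let $V_\chi(\rho)$ be the subspace on which $\rho(T)$ acts
by $\chi$. If $\rho=\rho'*\rho''$, then $\rho''(P)$ preserves each
$V_{\chi'}(\rho')$, so that
\begin{equation}\label{joint}
 V=\bigoplus_{\chi',\chi''\in X}V_{\chi',\chi''},\qquad\mbox{where}\quad
 V_{\chi',\chi''}=V_{\chi'}(\rho')\cap V_{\chi''}(\rho'')
 \subset V_{\chi'+\chi''}(\rho).
\end{equation}
We will use twice the following observation. Since $P$ is perfect, it acts
with determinant $1$ on every subquotient of a representation. Therefore
{\em the weights of a subquotient, counted with multiplicity, have sum
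zero}.

We say that $\rho$ is {\em tame} if, for every coset $c\in X/X_0$, the
subspace $\bigoplus_{\chi\in c}V_\chi(\rho)$ is preserved by $\rho(P)$.

\begin{proposition}\label{tame}
\begin{enumerate}
\item If $\rho$ is tame and $\rho=\rho'*\rho''$, then $\rho'$ and $\rho''$
are tame.
\item If $\rho$ is tame, then $d!\,\chi\in X_0$ for every weight $\chi$ of
$\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R=K[X/X_0]$ be the group algebra of $X/X_0$, and let $[\chi]\in R$ be
the basis element given by the class of $\chi$. Let $s$ be the $R$-linear
automorphism of $V\otimes R$ which is multiplication by $[\chi]$ on
$V_\chi(\rho)\otimes R$. Distinct cosets give distinct basis elements of
$R$. Hence $\rho$ is tame if and only if $s$ commutes with $\rho(P)$. Define
$s'$ and $s''$ in the same way from $\rho'$ and $\rho''$. By (\ref{joint}),
one has $s=s's''$.

Let $B'$ and $B''$ be the $R$-subalgebras of $\End(V)\otimes R$ spanned by
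$\rho'(P)$ and by $\rho''(P)$. They commute with each other. By the linear
independence of characters, the projections onto the weight spaces of
$\rho'$ are linear combinations of elements of $\rho'(T)$. So $s'$ and its
inverse belong to $B'$. Likewise, $s''$ and its inverse belong to $B''$. For
$g\in P$, put
$$
 c'(g)=s'\rho'(g)s'^{-1}\rho'(g)^{-1},\qquad
 c''(g)=s''\rho''(g)s''^{-1}\rho''(g)^{-1}.
$$
These are units of $B'$ and of $B''$, respectively. Since $\rho$ is tame,
$$
 c'(g)\,c''(g)=s\rho(g)s^{-1}\rho(g)^{-1}=1.
$$
Thus $c'(g)$ belongs to $B''$, hence it is central in $B'$. It follows that
$$
 c'(gh)=c'(g)\,\rho'(g)\,c'(h)\,\rho'(g)^{-1}=c'(g)\,c'(h).
$$
So $c'$ is a homomorphism from the perfect group $P$ to an abelian group.
Therefore $c'(g)=c''(g)=1$ for all $g\in P$, which proves the first
assertion.

Now let $\chi$ be a weight of a tame representation. It is a weight of the
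subrepresentation attached to the coset $\chi+X_0$. Let
$\chi_1,\ldots,\chi_e$ be the weights of this subrepresentation, with
multiplicity. They have sum zero, so
$$
 e\,\chi=\sum_{j=1}^e(\chi-\chi_j)\in X_0.
$$
As $1\leq e\leq d$, the second assertion follows.
\end{proof}

\subsection{The energy is additive}

Fix a Euclidean scalar product on $X_0\otimes\RR$, and a number $\mu>0$ such
that $\|\chi\|\geq\mu$ for every non-zero $\chi\in X_0$. By
Proposition~\ref{tame}(2), and because $X$ has no torsion, the weights of a
tame representation $\rho$ can be regarded as elements of
$\frac1{d!}X_0\subset X_0\otimes\RR$. We define the {\em energy} of $\rho$
by
$$
 \mathcal E(\rho)=\sum_{\chi}\dim V_\chi(\rho)\;\|\chi\|^2 .
$$
This is a variant of the index of Dynkin \cite{Dy}. It plays a part similar
to that of the squared translation length in Gersten's argument \cite{Ge}.

\begin{proposition}\label{energy}
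Let $\rho$ be a tame representation.
\begin{enumerate}
\item If $\rho=\rho'*\rho''$, then
$\mathcal E(\rho)=\mathcal E(\rho')+\mathcal E(\rho'')$.
\item If $\rho$ is non-trivial, then $\mathcal E(\rho)\geq(\mu/d!)^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The three energies are defined, by Proposition~\ref{tame}(1). From
(\ref{joint}) we get
$$
 \mathcal E(\rho)-\mathcal E(\rho')-\mathcal E(\rho'')=
 2\sum_{\chi'}\Big\langle\chi',\;
 \sum_{\chi''}(\dim V_{\chi',\chi''})\,\chi''\Big\rangle .
$$
The inner sum is the sum of the weights of $\rho''$ on its subrepresentation
$V_{\chi'}(\rho')$, so it vanishes.

If $\rho$ has a non-zero weight, the second assertion is clear. Otherwise
$\rho(T)=\{1\}$. By (A1), (A3) and (A4), the group $\rho(P)$ is then
nilpotent. It is also perfect, so it is trivial.
\end{proof}

\subsection{Proof of Theorem~\ref{finite}}

We begin with the choices which depend only on $\al$. Let $T_0$ be a maximal
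torus of $E(\al)\subset\GL_d(K)$, and let $X_0$ be its character group.
Choose a scalar product on $X_0\otimes\RR$ and a number $\mu$ as above. Let
$\lambda_1,\ldots,\lambda_d\in X_0$ be the weights of $T_0$ on $K^d$, and
set
$$
 C(\al)=\Big(\frac{d!}{\mu}\Big)^2\;\sum_{j=1}^d\|\lambda_j\|^2 .
$$

Take a decomposition of $\al$. Let $\al_0=\al,\al_1,\ldots,\al_m$ be all the
germs which occur while it is being built, including the intermediate ones.
Together they define a germ in $\GL_d(K)^{m+1}$. Let $P$ be its envelope,
and let $\rho_0,\ldots,\rho_m$ be the coordinate projections, restricted to
$P$. By Proposition~\ref{env}, the group $P$ is connected and perfect, and
$\rho_i(P)=E(\al_i)$. In particular, $\rho_i$ is trivial if and only if
$\al_i$ is trivial.

There is a thick subgroup whose image is dense in $P$ and on which the
finitely many factorizations that we have used all hold. The relations
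(\ref{fact}) pass to the Zariski closure. So $\rho_i=\rho_j*\rho_l$ whenever
$\al_i$ has been replaced by $(\al_j,\al_l)$.

By (A3), there is a maximal torus $T$ of $P$ such that $\rho_0(T)=T_0$.
Composition with $\rho_0$ identifies $X_0$ with a subgroup of the character
group of $T$, and we are in the situation of Subsection~\ref{sublattice}.
The weights of $\rho_0$ are $\lambda_1,\ldots,\lambda_d$. They belong to
$X_0$, so $\rho_0$ is tame. By Proposition~\ref{tame}(1), every $\rho_i$ is
tame. By Proposition~\ref{energy}(1), the energies attached to the terms of
the decomposition add up to $\mathcal E(\rho_0)=\sum_j\|\lambda_j\|^2$. By
Proposition~\ref{energy}(2), each non-trivial term contributes at least
$(\mu/d!)^2$. Hence there are at most $C(\al)$ such terms. \qed

\section{The Andreadakis subgroups are not linear}

This section contains the proof of Theorem~\ref{normal}. In the first
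subsection we find in $N$ a germ made of transvections. In the second one we
split off from this germ arbitrarily many germs made of inner automorphisms.

\subsection{A germ of transvections}

Write $F_n=L*\langle y\rangle$, where $L$ is preserved by a non-inner
element $\varphi$ of $N$. The group $L$ is non-abelian, since $n\geq 3$. For
$g\in L$, let $R_g$ and $S_g$ be the automorphisms which are the identity on
$L$ and satisfy
$$
 R_g(y)=yg,\qquad S_g(y)=g^{-1}y.
$$
The maps $g\mapsto R_g$ and $g\mapsto S_g$ are injective homomorphisms, and
they are exchanged when $y$ is replaced by $y^{-1}$. They send $[L,L]$ into
$\IA_n$.

\begin{proposition}\label{transv}
After replacing $y$ by $y^{-1}$ if necessary, the germ $g\mapsto R_g$ lies
in $N$.
\end{proposition}

We need the following standard fact.

\begin{lemma}\label{double}
If $L$ and $z$ generate $F_n$, then $z\in Ly^{\pm1}L$.
\end{lemma}

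\begin{proof}
Write $z=uwv$, where $u,v\in L$ and $w$ is a reduced word which begins and
ends with a letter $y^{\pm1}$. The Stallings graph of $\langle L,w\rangle$
consists of the rose of $L$ and of a cycle, attached to the base vertex
either directly or by a path. If $w$ has length at least two, this graph has
more than one vertex, so $\langle L,w\rangle\neq F_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{transv}]
By Lemma~\ref{double}, one has $\varphi(y)=uy^{\pm1}v$ with $u,v\in L$.

Suppose that the sign is negative, and take $g\neq1$ in $[L,L]$. Then
$\varphi R_g\varphi^{-1}=S_h$, where $h=v\varphi(g)v^{-1}$. The element
$\varphi R_g\varphi^{-1}R_g^{-1}$ of $N$ is the identity on $L$ and sends
$y$ to $h^{-1}yg^{-1}$. It is not inner. Replacing $\varphi$ by this
element, we may assume that $\varphi(y)=uyv$.

In this case one has, for all $g\in L$,
$$
 \varphi R_g\varphi^{-1}=R_{v\varphi(g)v^{-1}},\qquad
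 \varphi S_g\varphi^{-1}=S_{u^{-1}\varphi(g)u}.
$$
Assume that $\varphi$ commutes with $R_g$ and $S_g$ for all $g\in[L,L]$.
Then $\varphi(g)=v^{-1}gv=ugu^{-1}$ on $[L,L]$. The subgroup $[L,L]$ is
normal in $L$ and has trivial centralizer. Hence $v=u^{-1}$, and $\varphi$
agrees with $\iota_u$ on the whole of $L$. So $\varphi=\iota_u$, which is a
contradiction.

Consequently, the commutator of $\varphi$ with some $R_g$ or some $S_g$,
where $g\in[L,L]$, is non-trivial. It belongs to $N$, and it is of the form
$R_h$ or $S_h$. After replacing $y$ by $y^{-1}$ if necessary, the subgroup
$\La=\{h\in L\,;\;R_h\in N\}$ is therefore non-trivial.

For $g\in L$, let $\psi_g\in\IA_n$ be the automorphism which fixes $y$ and
agrees with $\iota_g$ on $L$. Then $\psi_gR_h\psi_g^{-1}=R_{ghg^{-1}}$. So
$\La$ is normal in $L$, hence thick.
\end{proof}

\subsection{Proof of Theorem~\ref{normal}}

For $g,h\in L$, one has the relations of Formanek and Procesi \cite{FP}:
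\begin{equation}\label{fp}
 \iota_y^{-1}R_g\,\iota_y=\iota_g\,R_g,\qquad R_g\,\iota_h=\iota_h\,R_g .
\end{equation}
Both follow from the identity $R_g\,\iota_f=\iota_{R_g(f)}R_g$. For
$j\geq0$, define two homomorphisms from $L$ to $\Aut(F_n)$ by
$$
 \al_j(g)=\iota_y^{\,j}\,R_g\,\iota_y^{-j},\qquad
 \be_j(g)=\iota_{y^jgy^{-j}} .
$$
Conjugating (\ref{fp}) by $\iota_y^{\,j+1}$, we see that
$(\be_{j+1},\al_{j+1})$ is a factorization of $\al_j$.

The germ $\al_0$ lies in $N$, by Proposition~\ref{transv}. Since $\iota_y$
normalizes $N$, every $\al_j$ lies in $N$. So does every $\be_{j+1}$,
because $\be_{j+1}(g)=\al_j(g)\al_{j+1}(g)^{-1}$.

Let $\rho$ be a linear representation of $N$. For every $m\geq1$, the list
$$
 (\rho\circ\be_1,\;\ldots,\;\rho\circ\be_m,\;\rho\circ\al_m)
$$
is a decomposition of $\rho\circ\al_0$. Take $m>C(\rho\circ\al_0)$. By
Theorem~\ref{finite}, one of the germs $\rho\circ\be_j$ is trivial. Hence
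there is $g\neq1$ in $L$ such that $\iota_{y^jgy^{-j}}$ belongs to the
kernel of $\rho$. \qed

\section{Series with linear quotients}

In the previous section, only one of the two members of each factorization
was factored again. With one more generator, we can arrange that both
members are of the same kind as their product. We describe these
factorizations in the first subsection. In the second one, we follow them
down a subnormal series to prove Theorem~\ref{poly}.

\subsection{A binary tree of factorizations}

Let $n\geq4$, let $G$ be $\Aut(F_n)$ or $\Out(F_n)$, and let $L$ now be a
free factor of $F_n$ of rank $n-2$. We call {\em frame} an ordered pair
$p=(x,y)$ such that $F_n=L*\langle x\rangle*\langle y\rangle$. For $g\in L$,
let $\al_p(g)\in G$ be given by the automorphism which is the identity on
$L$, fixes $y$, and sends $x$ to $xg$. The map $\al_p:L\to G$ is a
homomorphism. It is injective, also when $G=\Out(F_n)$, because an inner
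automorphism which is the identity on $L$ is trivial.

The {\em children} of the frame $p=(x,y)$ are the frames
$$
 p'=(x,\,yx),\qquad p''=(yx,\,x).
$$
The {\em descendants} of $p$ are $p$ itself, its children, their children,
and so on.

\begin{lemma}\label{children}
The pair $(\al_{p'},\al_{p''})$ is a factorization of $\al_p$.
\end{lemma}

\begin{proof}
Put $z=yx$. The three automorphisms are the identity on $L$, and they act on
the pair $(x,z)$ as follows:
$$
 \al_p(g):(x,z)\mapsto(xg,zg),\qquad
 \al_{p'}(g):(x,z)\mapsto(xg,z),\qquad
 \al_{p''}(g):(x,z)\mapsto(x,zg).
$$
The relations (\ref{fact}) can be read from these formulas.
\end{proof}

\subsection{Proof of Theorem~\ref{poly}}

We prove by induction on $i$ that there is a frame $p_i$ such that the germ
$\al_q$ lies in $G_i$ for every descendant $q$ of $p_i$. For $i=0$, any
frame will do.

Assume that $p_i$ has been found, with $i<r$, and let
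$\pi:G_i\to G_i/G_{i+1}$ be the projection. We claim that $\pi\circ\al_q$ is
trivial for some descendant $q$ of $p_i$. If $G_i/G_{i+1}$ satisfies a law,
this holds with $q=p_i$, by Lemma~\ref{thick}(2). If $G_i/G_{i+1}$ is
linear, we regard $\pi$ as a linear representation, and we choose $m$ such
that $2^m>C(\pi\circ\al_{p_i})$. By Lemma~\ref{children}, the $2^m$ germs
$\pi\circ\al_q$, where $q$ runs over the $m$-th generation of descendants of
$p_i$, form a decomposition of $\pi\circ\al_{p_i}$. By Theorem~\ref{finite},
one of them is trivial. This proves the claim.

Let $p_{i+1}$ be a descendant given by the claim. By Lemmas~\ref{children}
and~\ref{thick}(3), the germ $\pi\circ\al_q$ is trivial for every descendant
$q$ of $p_{i+1}$. In other words, $\al_q$ lies in $G_{i+1}$. This completes
the induction.

In particular, $G_r$ contains the image of a thick subgroup of $L$ under the
injective homomorphism $\al_{p_r}$. So $G_r\neq\{1\}$. \qed

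\end{document}
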